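\documentclass[pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,physics}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\begin{document}
\title{Single-mode GKP quantum repeaters based on coherent-state discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum repeaters based on the GKP code read their syndromes by homodyne detection, although optimal recovery is known to suppress photon loss with a four times larger exponent. We give an optical circuit that attains this exponent. A two-mode squeezer converts the lossy Bell measurement exactly into the discrimination of a lattice of coherent states, which is carried out with a heterodyne detector and an on-off photodetector. We prove closed-form error bounds for a whole chain in which every GKP state has finite energy. With one transmitted mode and two pure GKP states per station, the key rate over 10\,000~km is at least 0.97 bits per mode at 97\% coupling efficiency and 17.9~dB of squeezing, where the concatenated architecture of Rozp\k{e}dek \emph{et al.} reports 0.06. At the other operating points highlighted in that work, our rate also exceeds what the corresponding four- or seven-mode code could deliver with no errors at all. A second receiver, suited to cavities, keeps part of the advantage for mixed GKP states.
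\end{abstract}
\maketitle

\section{Introduction}

Photon loss limits direct quantum communication through fibre to a few hundred kilometres, and longer links need quantum repeaters~\cite{briegel}. One-way repeaters correct the loss at every station and so avoid waiting for heralding signals, but with single-photon encodings they use hundreds of modes per qubit~\cite{murali}. The Gottesman-Kitaev-Preskill (GKP) code~\cite{gkp} reduces this overhead. Rozp\k{e}dek \emph{et al.}~\cite{source} found that a chain using the GKP code alone falls short at realistic coupling efficiency, while concatenation with a four- or seven-qubit code reaches 10\,000~km. They suggested that a better loss decoder might make one mode sufficient, and left its construction open.

Later architectures added teleportation and post-selection~\cite{fukui,swain}, qudits~\cite{schmidt}, multiplexing~\cite{rozp23,shiina} and parity codes~\cite{swain,chatt2}. It was also found that for finite-energy states it is often better to omit the usual amplifier~\cite{hastrup} and to adapt the decision regions to the contracted lattice~\cite{chatt1,yan}. All of these schemes obtain the syndrome by homodyne detection.

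The code itself can do much better~\cite{albert,noh}. Zheng \emph{et al.}~\cite{zheng1} showed that at transmissivity $\eta$ the near-optimal transpose channel recovers an ideal square-lattice qubit with infidelity about $\exp[-\pi\eta/(2(1-\eta))]$. This is four times the exponent of the amplification decoder. The analysis now covers thermal loss, but the design of practical decoders is still listed as open~\cite{zheng2}. Generic algorithms for the transpose channel~\cite{gilyen} and capacity-achieving polar schemes~\cite{mandal} would require a quantum processor at each station.

Here we construct, to our knowledge, the first optical decoder with the fourfold exponent. It modifies only the Bell measurement of teleportation-based GKP error correction~\cite{walshe}. We bound the error of the resulting repeater chain analytically, taking full account of the finite energy and non-orthogonality of all data and ancilla states. For pure GKP states the bounds confirm the suggestion of Ref.~\cite{source}: one mode is enough.

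\section{Results}

\subsection{Single-mode repeater architecture}

\subsubsection{Repeater model}

We use the hardware parameters of Ref.~\cite{source}. Stations a distance $L$ apart are joined by a pure-loss channel of transmissivity
\begin{equation}
\eta=\eta_0e^{-L/L_0},\qquad L_0=22~\text{km},
\end{equation}
where $\eta_0$ is the coupling efficiency. Operations inside a station are ideal. With $[\hat q,\hat p]=i$, a qubit is encoded by
\begin{equation}
V\ket{j}=t^{\hat n}\ket{\bar j},\quad
\ket{\bar j}=\pi^{1/4}\sum_{n\in\mathbb Z}\ket{q=(2n+j)\sqrt\pi},
\end{equation}
where $t=(1-\sigma^2)/(1+\sigma^2)$ and the squeezing is $-10\log_{10}(2\sigma^2)$~dB. Reference~\cite{source} starts from these pure states and then adds twirling noise to simplify its analysis. We omit that noise until Section~\ref{sec:mixed}.

For $u\in\mathbb Z_2^2$ let $P_u=X^{u_1}Z^{u_2}$, and write the unnormalised Bell states as
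\begin{equation}
\begin{aligned}
\ket{\phi_u}&=(P_u\otimes I)(\ket{00}+\ket{11}),\\
\ket{\Phi_u}&=(V\otimes V)\ket{\phi_u}.
\end{aligned}
\end{equation}
A balanced beam splitter makes $\ket{\Phi_0}$ from two single-mode grid states of period $\sqrt{2\pi}$~\cite{walshe}. It commutes with the envelope $t^{\hat n_1+\hat n_2}$, so the other $\ket{\Phi_u}$ are made in the same way, with the grids shifted by half a period under the envelope.

A chain of $N$ links operates as follows.
\begin{enumerate}
\item Each repeater prepares $(VP_r\otimes VP_{r'})\ket{\phi_0}\propto\ket{\Phi_{r+r'}}$, drawing the labels $r,r'$ with probability proportional to the squared norm of this vector. It keeps one mode and sends the other on. Alice and Bob do the same with one mode replaced by a bare qubit. Alice sends her mode and Bob keeps his.
\item On each link the sent mode $a$ arrives as a mode $b$ and is measured jointly with the kept mode $c$. The outcome lies in $\mathbb Z_2^2$.
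\item Bob applies the Pauli operator given by the sum of all labels and outcomes.
\end{enumerate}
There is no post-selection. For key distribution the bare qubits can be measured at the outset, so Alice and Bob only need to prepare encoded Pauli eigenstates.

In Section~\ref{sec:chain} we show that Alice and Bob obtain a Bell pair affected by $N$ independent, identically distributed Pauli errors. We write $p$ for the probability that the error of one link is not the identity.

\subsubsection{From photon loss to coherent states}

An ideal GKP Bell measurement reads the operator $\hat a-\hat c^\dagger$. Its values are $\alpha_k=\sqrt{\pi/2}\,k$, where $k=k_1+ik_2$ is a point of $\mathbb Z^2$, and the Bell label is $k\bmod 2$. After loss the natural substitute is $\hat b/\sqrt\eta-\hat c^\dagger$. Its real and imaginary parts do not commute, and measuring both adds noise. However, it is proportional to the annihilation operator of a mode, and we can extract that mode and measure it in any way we like.

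The station therefore applies the two-mode squeezer
\begin{equation}
\hat f=\frac{\hat b-\mu\hat c^\dagger}{\sqrt{1-\mu^2}},\quad
\hat g=\frac{\hat c-\mu\hat b^\dagger}{\sqrt{1-\mu^2}},\quad
\mu=\sqrt\eta\,t^2,
\label{eq:tms}
\end{equation}
in which the factor $t^2$ accounts for the envelopes. Put $w=(1-t^2)/(1+t^2)$ and
\begin{equation}
\begin{gathered}
S=\frac\pi2\,\frac{\eta t^2}{1-\eta t^4},\qquad
\theta=\frac\pi2\,\frac{wt^2(1+\eta t^2)^2}{(1-\eta t^4)^2},\\
H=\frac\pi2\,\frac{(1-\eta)t^2}{(1-\eta t^4)^2},\qquad
\Theta(x)=\sum_{v\in\mathbb Z^2}e^{-x|v|^2}.
\end{gathered}
\label{eq:params}
\end{equation}

The state $\ket{\Phi_u}$ is a superposition of Gaussian components, one for each $k\equiv u \pmod 2$. In Section~\ref{sec:gauss} we show that for component $k$, after the loss and the squeezer:
\begin{enumerate}
\item[(i)] mode $f$ is exactly in the coherent state $\ket*{\sqrt S\,k}$;
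\item[(ii)] heterodyne detection of $g$ gives an estimate $y$ of $k$ with density $(\theta/\pi)e^{-\theta|y-k|^2}$.
\end{enumerate}
Consider any receiver that guesses $k$ from $y$ and a measurement of $f$, and let the station report the guess modulo 2. If $\varepsilon_k$ is the probability of a wrong guess for component $k$, then (Section~\ref{sec:interf})
\begin{equation}
p\le\Theta(2H)\sum_k\pi_k\,\varepsilon_k ,
\label{eq:reduction}
\end{equation}
where $\pi_k\propto e^{-\pi w|k|^2/2}$ is a probability distribution. The factor $\Theta(2H)$ covers all interference between components. It is below 1.25 in every example considered here.

\subsubsection{The click receiver}

Our receiver lists the lattice points in order of increasing distance from $y$. While the pulse $f$ falls on an on-off photodetector, it is displaced by $-\sqrt S\,l$, where $l$ is the current candidate. Each click moves the receiver to the next candidate, and its guess is the candidate in use when the pulse ends. The correct candidate is displaced to vacuum and is never rejected.

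Sequential nulling is due to Kennedy~\cite{kennedy} and Bondurant~\cite{bondurant}, and is known to attain the optimal exponent for finite constellations~\cite{nair}. Guiding it by a quadrature measurement follows the hybrid receivers of Refs.~\cite{muller,zuo}. Parametric amplification before photodetection~\cite{guha} and the conversion of two-mode correlations into displacements~\cite{shi} have been used in quantum sensing. What we add is the exact reduction from GKP decoding, and a bound for the infinite lattice.

Let $Q$ be the upper tail of the standard normal distribution and $q_m=Q(\sqrt{m\theta/2})$. Appendix~\ref{app:click} bounds $\varepsilon_k$, and Eq.~\eqref{eq:reduction} then gives our main result. \emph{For all $0<\eta<1$ and $0<t<1$ with $\theta\ge4$,}
\begin{equation}
p\le\Theta(2H)\,K\,e^{-S},
\label{eq:main}
\end{equation}
\emph{where}
\begin{equation}
\begin{aligned}
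K={}&4q_1+4q_2+8Sq_1^2\\
&+70q_4(1+2Sq_1)+34(1+S)q_5 .
\end{aligned}
\label{eq:K}
\end{equation}
If $\theta<4<S$, we also heterodyne a fraction $(4-\theta)/S$ of $f$ and average the two estimates, weighted by their precisions. Equations~\eqref{eq:main} and~\eqref{eq:K} then hold with $(S,\theta)$ replaced by $(S+\theta-4,4)$, and so
\begin{equation}
p\le\Theta(2H)\,(0.6+0.11S)\,e^{4-S}.
\label{eq:tap}
\end{equation}

For small $1-\eta$ and $\sigma$,
\begin{equation}
S\approx\frac{\pi}{8\left[(1-\eta)/4+2\sigma^2\right]}.
\end{equation}
Pre-amplification with homodyne teleportation has exponent $\pi/[8(1-\eta+2\sigma^2)]$~\cite{fukui}, so loss now enters with a quarter of its former weight. As $\sigma\to0$, $S$ tends to $\pi\eta/(2(1-\eta))$ and Eq.~\eqref{eq:tap} has the exponent of the transpose channel~\cite{zheng1}.

\begin{table*}
\caption{\textbf{Error per link with the click receiver.} The values of $S$, $\theta$ and $H$ from Eq.~\eqref{eq:params} are rounded down. The values of $K$ and of the bound~\eqref{eq:main} are computed from these and rounded up. This is conservative because the bound decreases in $\theta$, in $H$ and, for $S\ge1$, in $S$. The last column is an estimate, not a bound, for homodyne detection of the same states (Appendix~\ref{app:hom}).}
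\label{tab:link}
\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
Setting&$\eta_0$&$\sigma^2$&dB&$L$ (km)&$S$&$\theta$&$H$&$K$&$p\le$&$p_{\rm hom}\approx$\\ \hline
A&0.97&0.0081&17.9&0.25&14.4&8.9&6.0&0.113&$6.3\times10^{-8}$&$4.6\times10^{-5}$\\
B&0.97&0.0081&17.9&1&10.7&5.1&6.4&0.708&$1.6\times10^{-5}$&$2.7\times10^{-3}$\\
C&0.97&0.0121&16.2&0.25&11.08&7.9&3.6&0.159&$2.5\times10^{-6}$&$1.4\times10^{-4}$\\
D&0.97&0.0169&14.7&0.25&8.67&6.77&2.28&0.245&$4.4\times10^{-5}$&$4.7\times10^{-4}$\\
E&0.93&0.0081&17.9&0.25&10.1&4.6&6.4&0.99&$4.1\times10^{-5}$&$4.8\times10^{-3}$\\
F&1&0.016&14.9&0.4&10.6&9.4&1.43&0.086&$2.7\times10^{-6}$&$2.9\times10^{-5}$\\
G&1&0.02&14.0&1&7.45&5.95&1.86&0.355&$2.3\times10^{-4}$&$1.1\times10^{-3}$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table*}
\caption{\textbf{Secret-key rate in bits per optical mode.} Our rates are lower bounds obtained from Table~\ref{tab:link} and Eq.~\eqref{eq:rate}. The ceiling is $1/n$, the rate that the earlier $n$-mode scheme would have with no errors. The earlier rates were computed for twirled states, but the ceilings do not depend on the noise model.}
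\label{tab:rate}
\begin{ruledtabular}
\begin{tabular}{ccclc}
Setting&Distance (km)&This work, one mode&Earlier result at the same coupling efficiency and squeezing&Ceiling\\ \hline
A&10\,000&0.97&above 0.06 (seven modes), above 0.02 (four modes)~\cite{source}&$1/7$, $1/4$\\
B&10\,000&0.26&as for A&$1/7$, $1/4$\\
C&1000&0.91&0.01 beyond 1000 km (four modes)~\cite{source}&$1/4$\\
C&10\,000&0.46&as above&$1/4$\\
D&1000&0.21&0.01 beyond 1000 km (seven modes)~\cite{source}&$1/7$\\
E&1000&0.25&0.01 near 1000 km (seven modes)~\cite{source}&$1/7$\\
F&10\,000&0.59&0.01 at 3683 km (one mode, 15 dB, post-selected)~\cite{swain}&1\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsubsection{Performance of the single-mode chain}

Like Ref.~\cite{source}, we use the six-state protocol with the two-way post-processing of Ref.~\cite{watanabe}. For $p\le1/2$ the asymptotic key rate per mode obeys (Section~\ref{sec:key})
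\begin{equation}
\begin{aligned}
R&\ge1-h_2(P)-P\log_23+\tfrac{2P}{3}\left(1-\tfrac{2P}{3}\right),\\
P&=\tfrac34\left[1-(1-4p/3)^N\right],
\end{aligned}
\label{eq:rate}
\end{equation}
where $h_2$ is the binary entropy.

Tables~\ref{tab:link} and~\ref{tab:rate} give the results. Settings A, C, D and E are the four operating points singled out in Ref.~\cite{source}, at the minimum spacing of 250~m allowed there. In each, one mode yields more key per mode than the code quoted for that point could yield with no errors. Setting B shows that this remains true over 10\,000~km with only one station, and hence two GKP states, per kilometre. Setting F compares with the optimised single-mode relay of Swain and Ralph~\cite{swain}.

Part of the gain over the published rates comes from not twirling the states, which helps homodyne decoders too~\cite{hastrup,chatt1}. The last column of Table~\ref{tab:link} isolates the effect of the measurement. It estimates the error of homodyne teleportation with the same pure states, no amplifier, and bins matched to the contracted lattice. Our upper bound lies below this estimate by a factor of about 700 in setting A, 100 in setting E and 10 in setting D. The advantage shrinks as finite squeezing overtakes loss as the main source of noise.

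\subsection{Mixed GKP states}
\label{sec:mixed}

Suppose that every prepared mode also suffers a Gaussian random displacement of variance $s^2$ per quadrature. The twirled model of Ref.~\cite{source} is the limit $t\to1$ with $s$ equal to its parameter $\sigma_{\rm GKP}$. Equation~\eqref{eq:reduction} still holds, but $f$ is now a displaced thermal state with occupation
\begin{equation}
\bar n=s^2\eta(1+t^4)/(1-\eta t^4).
\label{eq:nbar}
\end{equation}

The correct candidate can now produce clicks, so we use a different receiver, which ignores $y$. For $m=0,1,2,\dots$ it runs through the candidates $l$ and makes the yes/no projective test ``is $f$ in the state $D(\sqrt S\,l)\ket m$?''. It stops at the first yes. In a cavity each test consists of displacements and a photon-number-selective readout of an ancilla qubit. This \emph{ladder receiver} applies to our lattice the eigenvalue-ordered sequential measurement of Cheng and Liu~\cite{cheng}. Its first round is the vacuum-or-not receiver of Ref.~\cite{wilde}.

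Put $\Lambda=(\sqrt{\bar n+1}+\sqrt{\bar n})^2$ and $z=2S\sqrt{\bar n(\bar n+1)}$. Appendix~\ref{app:ladder} shows that \emph{for every $\delta>0$ a finite sequence of tests achieves}
\begin{equation}
p\le2\,\Theta(2H)\,\Lambda\,e^{-z}I_0(z)\left[\Theta(S/\Lambda)-1\right]+\delta ,
\label{eq:ladder}
\end{equation}
where $I_0$ is the modified Bessel function.

For $s=0$ and $t\to1$, the first term is $8\,\Theta(2H)$ times $[\Theta(S)-1]/4$, the leading-order infidelity of the transpose channel~\cite{zheng1}. In the twirled model the exponent is
\begin{equation}
\frac S\Lambda=\frac{\pi}{2\left(\sqrt{(1-\eta)/\eta+2s^2}+\sqrt{2s^2}\right)^2}.
\end{equation}
By $(\sqrt x+\sqrt{x'})^2\le2(x+x')$, this exceeds the pre-amplification exponent $\pi/[8(1-\eta+2s^2)]$ whenever $\eta>1/2$.

As an example, take the twirled model with $\eta_0=0.97$, $s=0.09$ and $L=250$~m. Then $\bar n=0.3793$, $\Lambda=3.205$, $S/\Lambda=11.47$ and $z=53.2$, so $p\le1.5\times10^{-5}$. The single-mode formula of Ref.~\cite{source} gives $9.4\times10^{-4}$ for the same link. Our key rate is at least 0.62 at 1000~km and 0.29 at 2500~km, again above the ceilings of both concatenated codes. In this model our bound does not certify a key at 10\,000~km, which those codes do reach.

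\subsection{Concatenation with a qubit code}

The new measurement can also serve under an outer code. Let each station prepare a Bell pair of the $[[5,1,3]]$ code~\cite{laflamme}, with a random Pauli label and the map $V$ applied to each of its ten qubits. By Section~\ref{sec:chain}, the five Bell measurements of a hop are ideal ones with independent errors. Error-correcting teleportation~\cite{knill} fails only if at least two of them are wrong. Equation~\eqref{eq:rate} therefore holds per logical qubit with $p$ replaced by $10p^2$.

In setting G, at 14~dB, this gives at least 0.18 bits per mode at $10^4$~km and 0.13 at $10^5$~km. The parity-code repeater of Ref.~\cite{chatt2} reports a reach of order $10^4$~km at this squeezing. Unlike our single-mode results, these figures assume that the encoded Bell pairs are available without further preparation errors.

\section{Discussion}

The additional hardware is one two-mode squeezer and one photodetector with feedback. The squeezer supplies $10\log_{10}[(1+\mu)/(1-\mu)]$~dB, which is 15.7~dB in setting A and 13.5~dB in setting D, less than the GKP states already carry.

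Loss after the squeezer is benign. A detection efficiency $\eta_d$ replaces $S$ by $\eta_dS$ and adds $(1-\eta_d)/(\eta_dS_g)$ to $1/\theta$, with $S_g$ defined in Section~\ref{sec:gauss}. A false click with probability $d$ per pulse adds at most $d$ to $\varepsilon_k$. In setting A with $\eta_d=0.9$ and $d=10^{-7}$ we have $S\ge12.9$, $\theta\ge8.3$ and $p\le4.5\times10^{-7}$, so the rate at 10\,000~km is still at least 0.85.

Stray photons in $f$ are the main weakness of the click receiver, since they act as false clicks. They arise from impure GKP states, from loss on the local mode before the squeezer, and from mode or phase mismatch. The rates in Table~\ref{tab:rate} require their probability to be well below $1/N$, which is far beyond present experiments. We have also taken the feedback to be instantaneous. The ladder receiver is more tolerant of thermal photons: in setting A with $\bar n=0.01$, Eq.~\eqref{eq:ladder} gives $p\le1.9\times10^{-5}$ and at least 0.55 bits per mode at 1000~km. However, it needs many ideal non-demolition tests, and their number diverges as $t\to1$. Finally, we have not improved on the 9~km spacing of Ref.~\cite{shiina}, which uses large multiplexed resource states.

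Equation~\eqref{eq:reduction} turns any receiver for a square constellation into a GKP loss decoder. The most useful next step would be an optical receiver that can return to a rejected candidate and so tolerates stray photons. The detection record also contains analog information, which we have not passed to the outer code.

\section{Methods}

\subsection{Independent Pauli errors along the chain}
\label{sec:chain}

Let $\{M_o\}$ be the four-outcome measurement on the modes $a,c$ of one link, with the loss and any displacement noise absorbed into it. Put $\tilde M_o=(V\otimes V)^\dagger M_o(V\otimes V)$.

Each station draws its labels with probability proportional to the squared norm of its state, so this probability cancels the normalisation. Up to one overall constant, the final state is therefore obtained by applying the operators $\tilde M_o$ to unencoded qubits and summing uniformly over all labels.

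The labels $r_a,r_c$ and the outcome $o$ of a link are used only through $o'=o+r_a+r_c$. The operator associated with $o'$ is
\begin{equation}
\sum_{r_a,r_c}(P_{r_a}\otimes P_{r_c})^\dagger\tilde M_{o'+r_a+r_c}(P_{r_a}\otimes P_{r_c}).
\end{equation}
At fixed $r=r_a+r_c$, the sum over $r_c$ removes all off-diagonal elements in the Bell basis. What remains is proportional to
\begin{equation}
\sum_u\dyad{\phi_u}\sum_r\mel{\Phi_{u+r}}{M_{o'+r}}{\Phi_{u+r}} .
\end{equation}
The inner sum depends only on $o'+u$. The link is thus exactly an ideal Bell measurement whose result is shifted by an independent error $x\in\mathbb Z_2^2$, with
\begin{equation}
\Pr(x)=\frac{\sum_u\mel{\Phi_u}{M_{u+x}}{\Phi_u}}{\sum_u\braket{\Phi_u}},\quad p=1-\Pr(0).
\label{eq:pdef}
\end{equation}
Entanglement swapping leaves Alice and Bob with $\ket{\phi_{x_1+\dots+x_N}}$. The argument for a link did not use the form of the stations' qubit states, so it also covers encoded Bell pairs.

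\subsection{Gaussian components of a GKP Bell state}
\label{sec:gauss}

Let $D$ be the displacement operator. On the ideal codewords $D(\alpha_k)$ acts as $P_{k\bmod2}$ up to a phase. Poisson summation gives
\begin{equation}
\sum_{k\in2\mathbb Z^2}D(\alpha_k)
=\sum_{m,n}e^{-2i\sqrt\pi m\hat p}e^{2i\sqrt\pi n\hat q}
=\sum_{j}\dyad{\bar j}.
\label{eq:proj}
\end{equation}
Identify an operator $O$ with the vector $(O\otimes I)\sum_n\ket{n,n}$. The codewords are real in the Fock basis, so $\ket{\Phi_u}$ corresponds to $VP_uV^\dagger$. By Eq.~\eqref{eq:proj},
\begin{equation}
\ket{\Phi_u}=\sum_{k\equiv u}e^{i\varphi_k}\ket{\psi_k}
\label{eq:decomp}
\end{equation}
for some phases $\varphi_k$, where $\ket{\psi_k}$ corresponds to $t^{\hat n}D(\alpha_k)t^{\hat n}$. Explicitly,
\begin{equation}
\begin{aligned}
\ket{\psi_k}&=e^{-|\alpha_k|^2/2}\,e^{t\alpha_k\hat a^\dagger-t\alpha_k^*\hat c^\dagger+t^2\hat a^\dagger\hat c^\dagger}\ket{0,0},\\
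\norm{\psi_k}^2&=e^{-\pi w|k|^2/2}/(1-t^4).
\end{aligned}
\label{eq:psik}
\end{equation}
In particular the series~\eqref{eq:decomp} converges absolutely.

The vector $\ket{\psi_k}$ is the joint eigenvector of $\hat a-t^2\hat c^\dagger$ and $\hat c-t^2\hat a^\dagger$ with eigenvalues $t\alpha_k$ and $-t\alpha_k^*$. It is therefore proportional to the two-mode squeezed vacuum $\ket{\psi_0}$ displaced by $A_k$ on $a$ and by $-A_k^*$ on $c$, where $A_k=t\alpha_k/(1+t^2)$.

Let $e$ be the mode lost to the environment and $\nu=\sqrt{1-\eta}\,t^2$. Loss maps $\ket{\psi_0}$ to $\exp[(\mu\hat b^\dagger+\nu\hat e^\dagger)\hat c^\dagger]\ket{0,0,0}$, which is annihilated by
\begin{equation}
\hat b-\mu\hat c^\dagger,\qquad \hat e-\nu\hat c^\dagger,\qquad \hat c-\mu\hat b^\dagger-\nu\hat e^\dagger .
\end{equation}
By Eq.~\eqref{eq:tms} and $\hat c^\dagger=(\hat g^\dagger+\mu\hat f)/\sqrt{1-\mu^2}$, it is also annihilated by
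\begin{equation}
\hat f,\qquad \hat e-\lambda\hat g^\dagger,\qquad \hat g-\lambda\hat e^\dagger,
\end{equation}
where $\lambda=\nu/\sqrt{1-\mu^2}$. Thus $f$ is in vacuum, and $g,e$ are in a two-mode squeezed vacuum with parameter $\lambda$.

For general $k$ the modes $b$, $c$ and $e$ are displaced by $\sqrt\eta A_k$, $-A_k^*$ and $\sqrt{1-\eta}A_k$. Hence
\begin{equation}
\begin{aligned}
\langle\hat f\rangle&=\frac{\sqrt\eta(1+t^2)A_k}{\sqrt{1-\mu^2}}=\sqrt S\,k,\\
\langle\hat g\rangle&=-\frac{(1+\eta t^2)A_k^*}{\sqrt{1-\mu^2}}=:-\sqrt{S_g}\,k^* .
\end{aligned}
\end{equation}
This proves (i). The heterodyne outcome $\gamma$ on $g$ is a complex Gaussian with mean $\langle\hat g\rangle$ and variance $1/(1-\lambda^2)=(1-\mu^2)/(1-t^4)$. Setting $y=-\gamma^*/\sqrt{S_g}$ gives (ii), with $\theta=(1-\lambda^2)S_g$.

The heterodyne measurement leaves $e$ in a coherent state of amplitude
\begin{equation}
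\sqrt{1-\eta}A_k+\lambda(\gamma-\langle\hat g\rangle)^*=\lambda\gamma^*+\sqrt H\,k .
\label{eq:env}
\end{equation}
Extra displacements $\xi_a,\xi_c$ of the prepared modes shift all these amplitudes by amounts independent of $k$. The shift of $f$ is $(\sqrt\eta\,\xi_a-\mu\xi_c^*)/\sqrt{1-\mu^2}$. Averaging over independent Gaussians with $\mathbb E|\xi|^2=s^2$ gives Eq.~\eqref{eq:nbar}.

\subsection{Interference between components}
\label{sec:interf}

We now prove Eq.~\eqref{eq:reduction}. Fix $u$, $\gamma$ and $\xi=(\xi_a,\xi_c)$. The unnormalised state of $f$ and $e$ is $\sum_{k\equiv u}C_k\ket{f_k}\ket{e_k}$. Here $\ket{f_k}$ and $\ket{e_k}$ are coherent states, and $|C_k|^2$ is $\norm{\psi_k}^2$ times the density of $\gamma$ given $k$ and $\xi$. By Eq.~\eqref{eq:env}, $|\braket{e_k}{e_l}|=e^{-H|k-l|^2/2}$.

Let $E$ be the measurement operator on $f$ for a guess not congruent to $u$, and put $b_k=|C_k|\mel{f_k}{E}{f_k}^{1/2}$. By the Cauchy--Schwarz inequality, the weight of such a guess is at most
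\begin{equation}
\sum_{k,l\equiv u}b_kb_l\,e^{-H|k-l|^2/2}\le\Theta(2H)\sum_{k\equiv u}b_k^2 .
\end{equation}
We used $b_kb_l\le(b_k^2+b_l^2)/2$ and $k-l\in2\mathbb Z^2$. A guess not congruent to $u$ differs from $k$. Integrating over $\gamma$ and $\xi$ and summing over $u$, we obtain from Eq.~\eqref{eq:pdef}
\begin{equation}
p\sum_u\norm{\Phi_u}^2\le\Theta(2H)\sum_k\norm{\psi_k}^2\varepsilon_k .
\end{equation}

It remains to show that $\sum_u\norm{\Phi_u}^2\ge\sum_k\norm{\psi_k}^2$. With $G=V^\dagger V$, the left side equals $\sum_u\Tr(GP_uGP_u^\dagger)=2(\Tr G)^2$. Equation~\eqref{eq:proj} and $\Tr[t^{2\hat n}D(\alpha)]=e^{-|\alpha|^2/(2w)}/(1-t^2)$ then give
\begin{equation}
\sum_u\norm{\Phi_u}^2=\frac{2\,\Theta(\pi/w)^2}{(1-t^2)^2}.
\end{equation}
Equation~\eqref{eq:psik} and the identity $\Theta(x)=(\pi/x)\Theta(\pi^2/x)$ give
\begin{equation}
\sum_k\norm{\psi_k}^2=\frac{2\,\Theta(2\pi/w)}{(1-t^2)^2}.
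\end{equation}
The claim follows because $\Theta$ is decreasing and at least 1.

\subsection{Secret-key rate}
\label{sec:key}

Let $p_X,p_Y,p_Z$ be the error probabilities of one link, which sum to $p\le1/2$. By convexity, the fidelity of the final pair satisfies
\begin{equation}
\tfrac14\Big[1+\sum_{j\in\{X,Y,Z\}}(1-2p+2p_j)^N\Big]\ge1-P .
\end{equation}
By twirling, and adding noise if necessary, Alice and Bob obtain the Bell-diagonal state with $p_{00}=1-P$ and $p_{01}=p_{10}=p_{11}=P/3$. For a Bell-diagonal state with bit error rate $\beta=p_{10}+p_{11}$, the protocol of Ref.~\cite{watanabe} achieves at least
\begin{equation}
1+\sum_{i,j}p_{ij}\log_2p_{ij}+\beta(1-\beta)\,h_2\!\left(\frac{p_{00}p_{10}+p_{01}p_{11}}{\beta(1-\beta)}\right).
\end{equation}
Here $\beta=2P/3$ and the argument of $h_2$ is $1/2$, which gives Eq.~\eqref{eq:rate}.

\section*{Data and code availability}
No simulations or code were used. Every number not attributed to earlier work is an evaluation of a closed-form expression.

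\onecolumngrid
\appendix

\section{Error probability of the click receiver}
\label{app:click}

We show that $\varepsilon_k\le Ke^{-S}$ for $\theta\ge4$. The receiver is covariant under lattice translations, so take $k=0$. The coordinates $y_1,y_2$ are then independent centred Gaussians of variance $1/(2\theta)$. The candidates tried before the correct one form the set
\begin{equation}
B=\{v\in\mathbb Z^2:\ v_1(v_1-2y_1)+v_2(v_2-2y_2)<0\}.
\end{equation}
For $v\neq0$ we have $\Pr(v\in B)=q_{|v|^2}$, and $B$ contains at most one of $v$ and $-v$.

\subsection*{Error for a fixed estimate}

Measure time as $S$ times the elapsed fraction of the pulse energy. While candidate $v$ is nulled, clicks form a Poisson process of rate $|v|^2$. The receiver therefore errs exactly when $\sum_{v\in B}\tau_v/|v|^2>S$, where the $\tau_v$ are independent exponential variables of mean 1. Let $T$ be the part of this sum with $|v|^2\ge2$. For fixed $y$,
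\begin{equation}
\mathbb E\,e^{T}=W:=\prod_{v\in B,\ |v|^2\ge2}\frac{|v|^2}{|v|^2-1}.
\end{equation}

Let $j$ be the number of unit vectors in $B$, which is the number of coordinates with $|y_i|>1/2$. If $j=0$ then $B$ is empty. For every real $x\le S$ we have $\Pr(\tau>x)\le e^{-x}$ and $\Pr(\tau+\tau'>x)\le(1+S)e^{-x}$. Applying these with $x=S-T$ gives
\begin{equation}
\varepsilon_0\le e^{-S}\,\mathbb E_y[JW],\qquad J=0,\ 1,\ 1+S\quad\text{for}\quad j=0,\ 1,\ 2 .
\end{equation}

\subsection*{Average over the estimate}

We split the expectation into three cases.

\emph{Case 1: $|y_1|,|y_2|\le1$.} By symmetry take $y_1,y_2\ge0$. The term $v_i(v_i-2y_i)$ is at least $-1$ for $v_i=1$, at least 0 for $v_i\in\{0,2\}$, and at least 1 otherwise. Hence
\begin{equation}
B\subseteq\{(1,0),(0,1),(1,1),(2,1),(1,2)\},
\end{equation}
and the last two vectors can occur only when $j=2$.

If $j=1$, then $W=2$ when $B$ contains a vector with $|v|^2=2$, and $W=1$ otherwise. There are four such vectors, and $\Pr(j=1)=4q_1(1-2q_1)$. If $j=2$, then $W\le2(5/4)^2=2+9/8$ when $B$ contains a vector with $|v|^2=5$, and $W\le2$ otherwise. There are eight such vectors, and $\Pr(j=2)=4q_1^2$. This case contributes at most
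\begin{equation}
4q_1(1-2q_1)+4q_2+(1+S)(8q_1^2+9q_5)=4q_1+4q_2+8Sq_1^2+9(1+S)q_5 .
\end{equation}

\emph{Case 2: $\max_i|y_i|>1$, and $|v|^2\le5$ for all $v\in B$.} The set $B$ has at most two vectors of squared length 2, two of squared length 4 and four of squared length 5. So $W\le2^2(4/3)^2(5/4)^4<17.5$. The event $\max_i|y_i|>1$ has probability at most $4q_4$, and its intersection with $j=2$ has probability at most $8q_4q_1$. This case contributes at most $70q_4(1+2Sq_1)$.

\emph{Case 3: the longest vector of $B$ has squared length $m\ge8$.} This exhausts the possibilities, since 6 and 7 are not sums of two squares.

For every integer $n\ge1$, at most $4n$ nonzero lattice points satisfy $|v|^2\le n$. For $n\ge22$ this follows from the count $\pi n+4\sqrt n$, obtained by assigning to each point off the axes the adjacent unit square towards the origin. For smaller $n$, the count changes only at $n=1,2,4,5,8,9,10,13,16,17,18,20$, where it equals $4,8,12,20,24,28,36,44,48,56,60,68$.

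If the pairs $\pm v$ are listed by length, the $i$th pair thus has $|v|^2\ge\lceil i/2\rceil$, and
\begin{equation}
W\le\prod_{i=3}^{2m}\frac{\lceil i/2\rceil}{\lceil i/2\rceil-1}=m^2 .
\end{equation}
Since $Q(x)e^{x^2/2}$ is decreasing and $\theta\ge4$, we have $q_m\le q_5e^{5-m}$. A union bound over the longest vector shows that this case contributes at most
\begin{equation}
(1+S)\sum_{|v|^2\ge8}|v|^4q_{|v|^2}\le(1+S)q_5\Big(256e^{-3}+324e^{-4}+800e^{-5}+1352e^{-8}+\sum_{m\ge16}4m^{5/2}e^{5-m}\Big)<25(1+S)q_5 .
\end{equation}
In the last sum we used that at most $4\sqrt m$ lattice points have $|v|^2=m$. The three contributions add up to $K$.

\section{Error probability of the ladder receiver}
\label{app:ladder}

Write $\ket{l,m}=D(\sqrt S\,l)\ket m$. For component $k$, mode $f$ is in $\ket{k,n}$ with probability $\omega_n=\bar n^n/(\bar n+1)^{n+1}$. Order the tests by $m$, and for equal $m$ by nondecreasing $|l|$. Keep only finitely many $l$ and $m$, chosen so that the omitted pairs $(k,n)$ have total weight $\sum\pi_k\omega_n\le\delta/\Theta(2H)$. If no test answers yes, guess arbitrarily.

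Gao's union bound~\cite{gao} states that if projectors $\Pi_1,\dots,\Pi_M$ are tested in sequence on a state $\rho$, the probability that some test fails is at most $4\sum_i\Tr[(I-\Pi_i)\rho]$. We apply it to the state $\ket{k,n}$, requiring no from all earlier tests and yes from test $(k,n)$. The error is at most $4\sum|\braket{l,m}{k,n}|^2$, summed over the earlier tests with $l\ne k$.

Since $|k+v|^2+|k-v|^2>2|k|^2$ for $v\neq0$, at most one of $k\pm v$ precedes $k$. Apart from the omitted weight,
\begin{equation}
\varepsilon_k\le4\sum_{v\ne0}\Big[\tfrac12F_v(0)+\sum_{j\ge1}F_v(-j)\Big],\qquad
F_v(j)=\sum_n\omega_n\big|\mel*{n+j}{D(\sqrt S\,v)}{n}\big|^2 .
\label{eq:skel}
\end{equation}
Put $\zeta=\sqrt S\,v$. The characteristic function of the thermal state $\rho_{\bar n}$ gives
\begin{equation}
\sum_jF_v(j)e^{ij\varphi}=\Tr\big[\rho_{\bar n}D(-\zeta e^{-i\varphi})D(\zeta)\big]
=\exp\!\big\{|\zeta|^2\big[(\bar n+1)(e^{i\varphi}-1)+\bar n(e^{-i\varphi}-1)\big]\big\}.
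\end{equation}
So $F_v$ is the distribution of a difference of two Poisson variables; the same Bessel weights appear in the thermal-loss kernel of Ref.~\cite{zheng2}. With $x=\sqrt{\bar n/(\bar n+1)}$ and $j\ge0$,
\begin{equation}
F_v(-j)=x^j\,e^{-S|v|^2/\Lambda}\,e^{-z|v|^2}I_j(z|v|^2)\le x^j\,e^{-S|v|^2/\Lambda}\,e^{-z}I_0(z).
\end{equation}
The inequality holds because $I_j\le I_0$ and $e^{-z}I_0(z)$ is decreasing. Finally $\tfrac12+\sum_{j\ge1}x^j=\Lambda/2$. Substituting into Eqs.~\eqref{eq:skel} and~\eqref{eq:reduction} gives Eq.~\eqref{eq:ladder}.

\section{Estimate for homodyne detection}
\label{app:hom}

The usual Bell measurement reads $\hat b-\hat c^\dagger=(1-\mu)(\hat f-\hat g^\dagger)/\sqrt{1-\mu^2}$. By Section~\ref{sec:gauss}, for component $k$ the outcome is a complex Gaussian with mean $(1+\sqrt\eta)A_k$ and variance $(1-\mu)^2/(1-t^4)$. Rounding to the nearest mean fails with probability
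\begin{equation}
p_{\rm hom}\approx4Q\big(\sqrt{\theta_{\rm hom}/2}\big),\qquad
\theta_{\rm hom}=\frac\pi2\,\frac{wt^2(1+\sqrt\eta)^2}{(1-\mu)^2}.
\end{equation}
This neglects interference between components and the dependence of the best decision boundaries on the weights $\pi_k$. It is used only for the comparison in Table~\ref{tab:link}, and none of our bounds depends on it.

\end{document}
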